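\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\kk}{\Bbbk}
\newcommand{\op}{\mathcal}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\NH}{\mathsf{Nat}_{\mathsf{H}}}
\newcommand{\NC}{\mathsf{Nat}_{\mathsf{C}}}
\newcommand{\ZA}{\mathsf{M}_{\circlearrowright}}
\newcommand{\Ai}{\mathcal{A}_\infty}
\newcommand{\As}{\mathcal{A}s}
\newcommand{\uAs}{u\mathcal{A}s}
\newcommand{\Grav}{\mathcal{G}rav}
\newcommand{\Ger}{\mathcal{G}er}
\newcommand{\BV}{\mathcal{BV}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fr}{Fr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
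\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\begin{document}

\title{Natural Operations and Cyclic Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all natural operations on the cyclic complex of a non-$\Sigma$ cyclic operad with a Maurer-Cartan element, over any commutative ring and without assuming a unit. They form the operad of circle homotopy fixed points of the framed little disks. In arity at least two its homology is the gravity operad, so the action constructed by Ward is complete there. In arity one it is generated by Connes' periodicity operator. The operad is not formal: the higher gravity brackets are Massey products of the Lie bracket and periodicity. We then classify all operations on cyclic cohomology, linear or not. Over a field the classification reduces to Cohen's homology of free $E_2$-algebras. In characteristic $p$ it includes a Frobenius operation which does not come from the homotopy gravity structure.
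\end{abstract}

\maketitle

\section*{Introduction}

The cyclic cohomology of a Frobenius algebra carries a Lie bracket $g_2$ and higher brackets $g_3,g_4,\dots$, which make it an algebra over Getzler's gravity operad $\Grav$ \cite{Ge}. Ward \cite{W} found the general source of this structure. To a cyclic operad $\op{O}$ in characteristic zero and a cyclically invariant Maurer-Cartan element $\zeta$ he attached a Hochschild complex $\op{O}^\ast$ and a subcomplex $\op{O}^\bullet$ of cyclic invariants. His main theorem \cite[Theorem C]{W} constructs a dg operad $\ZA$, with homology $\Grav$, which acts on $\op{O}^\bullet$. If there is a unit, then a chain model for the framed little disks $f\op{D}_2$ acts on $\op{O}^\ast$, and a long exact sequence relates the two complexes. These results respond to the following problem, which is Question 2 of \cite{W}.

\begin{question}
Which operations act naturally on the cyclic complex of a cyclic operad, and how do they relate to the operations on its Hochschild complex?
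\end{question}

An action gives only a lower bound for the answer. This bound is not sharp, since Connes' periodicity operator $S$ is not a gravity operation. We give the complete answer, both for cochains and for cohomology, and we remove the hypotheses on the characteristic and on the unit.

\subsection*{Summary of Results}

Let $\kk$ be a nonzero commutative ring. Cyclic operads are non-$\Sigma$, and a \emph{pair} $(\op{O},\zeta)$ is a cyclic dg operad with a cyclically invariant Maurer-Cartan element. Write $\CC(\op{O})$ for the total complex of the cyclic bicomplex of a pair, and $\CH(\op{O})$ for that of its first two columns. Then $\CC(\op{O})\simeq\op{O}^\bullet$ if $\mathbb{Q}\subset\kk$, and $\CH(\op{O})\simeq\op{O}^\ast$ if there is a unit. Let $\NC$ and $\NH$ be the dg operads of \emph{all} multilinear operations on these complexes which can be written using composition, rotation and $\zeta$ (Definition \ref{natdef}). Statements about these operads refer to positive arities.

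\begin{thma}
The operad $\NH$ is weakly equivalent to $C_\ast(f\op{D}_2)$. In particular a chain model for the framed little disks acts on $\CH(\op{O})$ for every pair, unital or not.
\end{thma}

If an operad $\op{P}$ contains a circle in arity one, there is an operad $\op{P}^\natural$ which acts on the homotopy fixed points of every $\op{P}$-algebra (Section \ref{fixsec}). For $\op{P}=C_\ast(f\op{D}_2)$ its arity $n$ component is the complex of homotopy fixed points of the rotation action on $C_\ast(\op{D}_2(n))$.

\begin{thmb}
The operad $\NC$ is weakly equivalent to $C_\ast(f\op{D}_2)^\natural$. Moreover:
\begin{enumerate}
\item Its cohomology is $\kk[S]$ in arity $1$ and $\Grav$ in arities $\geq2$. Every composite of $S$ with a class of arity $\geq2$ vanishes.
\item For $n,m\geq2$ the Massey product $\langle g_n,S,g_m\rangle$ equals $\pm g_{n+m-1}$, with no indeterminacy. Hence $\NC$ is not formal over any $\kk$.
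\item Let $\kk$ be a field of characteristic zero. Then $\NC$ is weakly equivalent to $(\Ger[u],u[\Delta,-])$, where $\Ger\subset\BV$ is the Gerstenhaber operad. For $n\geq2$, Ward's action is a quasi-isomorphism from $\ZA(n)$ to the complex of all natural $n$-ary operations on $\op{O}^\bullet$.
\end{enumerate}
The same holds for the operations which are defined only on reduced operads, that is when $\op{O}(0)=0$.
\end{thmb}

Thus Ward's theorem is optimal in arities $\geq2$, but the operad of all operations is not split by its gravity part: up to homotopy, $S$ and the Lie bracket produce all of the higher brackets.

Theorem B still restricts the form of an operation. The next result does not. Let $HC^j$ be the $j$th cohomology of $\CC$, viewed as a functor from pairs to \emph{sets}. Given integers $j_1,\dots,j_n$, let $V$ be the free graded module on generators $x_i$ of degree $j_i$, and put
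\[
F(V)=\bigoplus_{r\geq1}C_\ast(\op{D}_2(r))\otimes_{S_r}V^{\otimes r}.
\]
This is the free non-unital $E_2$-algebra on $V$. Rotation of the disk gives it an operator $\Delta$. It is graded by the \emph{weight} $\br\in\mathbb{N}^n$, which counts the occurrences of each $x_i$. We write $\be_i$ for the weight of $x_i$.

\begin{thmc}
The module of natural transformations $HC^{j_1}\times\dots\times HC^{j_n}\to HC^j$ is isomorphic to the degree $j$ part of
\[
u\kk[u]\ \oplus\ H\big(F(V)[[u]],\,d+u\Delta\big),\qquad |u|=2.
\]
The first summand consists of the constant operations, and $S$ acts as a unit times $u$.
\end{thmc}

Over a field the homology $H(F(V))$ was computed by Cohen \cite{Co}. We show that nothing beyond this homology and its operator $\Delta$ is needed.

\begin{thmd}
Let $\kk$ be a field. The mixed complex $F(V)$ is quasi-isomorphic to $(H(F(V)),\Delta)$. Hence the second summand in Theorem C is isomorphic to
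\[
\im\Delta\ \oplus\ (\ker\Delta/\im\Delta)[[u]],
\]
where $u$ annihilates $\im\Delta$. The quotient $\ker\Delta/\im\Delta$ is concentrated in the weights whose image in $\kk^n$ is $0$ or some $\be_i$. In particular:
\begin{enumerate}
\item In characteristic zero, every operation is uniquely the sum of a constant, a linear combination of the $S^mx_i$, and an element of weight $\geq2$ in the free gravity algebra on the $x_i$.
\item In characteristic $p$, for $j$ even or $p=2$, there is an operation $\Fr\colon HC^j\to HC^{pj}$ which lifts the $p$th power in the cohomology of $\CH$. No power of $S$ annihilates it. It is not induced by the action of $\NC$, even if one uses the homology of the symmetric groups.
\end{enumerate}
\end{thmd}

\subsection*{Connections with the literature}

For a strictly associative multiplication with a unit, Theorem A is a theorem of Batanin and Berger \cite{BB}, and that case is our main input. It is one of several solutions of the cyclic Deligne conjecture; see also \cite{Ka,Sa,W}, and \cite{BR} for Calabi-Yau categories. Completeness theorems for Hochschild complexes are due to Batanin and Markl \cite{BM}, to Batanin, Berger and Markl \cite{BBM}, and to Wahl \cite{Wah}. Our definition of a natural operation follows theirs. The product decomposition in Lemma \ref{constlem} is the cyclic form of one found by McClure and Smith \cite{MS}.

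On the cyclic side, Westerland \cite{We} modeled the gravity operad by homotopy fixed points, and Dupont and Horel \cite{DH} studied its chain version. Campos and Ward \cite{CW} proved that $\ZA$ is formal in characteristic zero, and showed that $\Ger[u]$ is equivalent to $\Grav$ in arities $\geq2$. Wang \cite{Wan} extended the action of $\ZA$ to chain level string topology, and Merkulov \cite{Me} constructed a properad containing it in all genera. These papers construct and compare actions. To our knowledge no upper bound for the operations on the cyclic complex was known.

Up to suspension, $\Ger[u]$ is the Koszul dual of $\BV$ found in \cite{GTV}. The higher structure on its homology was studied by Drummond-Cole and Vallette \cite{DV}, and Theorem B(2) is an integral instance of it. The formula for $g_n$ used in the proof is that of Chas and Sullivan \cite{CS}. For one variable, the equivariant homology in Theorem D was computed by Rossi \cite{R}, who used it to describe the homology operations of gravity algebras. Our argument for several variables uses the cell structure on compactified configuration spaces which goes back to Fuks \cite{Fu}. Power operations of a related kind, acting on periodic cyclic homology, are studied in \cite{Ch}.

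\subsection*{Future Directions}
Two questions remain outside our results.

{\bf Higher genus.} We classify operations which are natural in the cyclic operad. On endomorphism operads of finite dimensional algebras one can also take traces, and these give the further operations of \cite{Me}. We do not prove a completeness theorem in that setting.

{\bf Relations in characteristic $p$.} Theorem D lists the operations but not their composition law. It would be interesting to know, for example, the Cartan and Adem type relations satisfied by $\Fr$.

\subsection*{Outline}
Section \ref{natsec} defines the natural operations. Theorem A is proved in Section \ref{hochsec} and Theorem B in Section \ref{cycsec}. Section \ref{cohsec} treats cohomology operations and proves Theorems C and D. Section \ref{exsec} gives examples.

\section{Natural operations}\label{natsec}

In this section we define the operads to be computed and prove two invariance lemmas.

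\subsection{The complexes}

Complexes are graded cohomologically, so the normalized singular chains $C_\ast(Z)$ lie in non-positive degrees. A \emph{mixed complex} is a dg module over the exterior algebra $\kk[\Delta]$, with $|\Delta|=-1$. For a mixed complex $X$ we give $X[[u]]$ the differential $d+u\Delta$. Equivalently $X[[u]]=\Hom_{\kk[\Delta]}(K,X)$, where $K$ is the Koszul resolution of the trivial module $\kk$. This construction preserves quasi-isomorphisms. The maps
\[
S\colon X[[u]]\to X[[u]],\qquad I\colon X[[u]]\to X,\qquad B\colon X\to X[[u]]
\]
are multiplication by $u$, evaluation at $u=0$, and $x\mapsto\Delta x$. They induce Connes' long exact sequence.

A cyclic operad has components $\op{O}(k)$ for $k\geq0$. An element of $\op{O}(k)$ has $k+1$ cyclically ordered legs, and elements are composed along planar trees with at least one leg. There is always an identity in $\op{O}(1)$; the word \emph{unit} refers to an element of $\op{O}(0)$. We use three cyclic operads
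\[
\Ai\xrightarrow{\ \sim\ }\As\subset\uAs .
\]
Here $\uAs(k)=\kk$ for all $k\geq 0$, the suboperad $\As$ omits arity zero, and $\Ai$ consists of the cellular chains of the associahedra. A pair $(\op{O},\zeta)$ is the same as a morphism $\Ai\to\op{O}$ \cite[\S2.3]{W}. As in \cite{W}, a component of $\zeta$ of arity one is absorbed into the differential.

Let $\op{O}^\ast=\prod_{k\geq0}\Sigma^k\op{O}(k)$, where $\Sigma$ raises degrees by one. It carries the Hochschild differential $\delta$, the bar differential $\delta'$, the signed rotation $t$, and the norm $N=1+t+\dots+t^k$; see \cite[\S2.4]{W}. The usual identities $(1-t)\delta=\delta'(1-t)$ and $\delta N=N\delta'$ hold over any ring. We put
\[
\CH(\op{O})=\op{O}^\ast\oplus\Sigma\op{O}^\ast,\qquad d(x,y)=(\delta x,(1-t)x-\delta'y),\qquad\Delta(x,y)=(Ny,0),
\]
and $\CC(\op{O})=\CH(\op{O})[[u]]$. The latter is the product totalization of the cyclic bicomplex. Note that the long exact sequence relating $\CH$ and $\CC$ needs no unit. Ward's complex is $\op{O}^\bullet=(\ker(1-t),\delta)$.

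\subsection{Trees}

A \emph{tree of type} $(k_1,\dots,k_n;k)$ is a planar tree with the following data.
\begin{itemize}
\item It has $k+1$ legs, one of which is the root.
\item It has black vertices and $n$ numbered white vertices. Each edge joins a black vertex to a white one, and each leg is attached to a black vertex.
\item The $i$th white vertex has $k_i+1$ flags, one of which is marked and called the \emph{spine}.
\end{itemize}
Such trees have no automorphisms. For $\op{Q}\in\{\Ai,\As,\uAs\}$ set
\[
\op{L}_{\op{Q}}(k_1,\dots,k_n;k)=\bigoplus_T\ \bigotimes_{v\text{ black}}\op{Q}(|v|-1),
\]
where $T$ runs over trees of the given type and $|v|$ is the valence. A bivalent black vertex stands for the identity. A univalent one stands for the unit, and occurs only for $\uAs$. Substituting trees into white vertices, and composing adjacent black vertices in $\op{Q}$, makes $\op{L}_{\op{Q}}$ a dg operad with colors $k\geq0$. Its algebras are the cyclic operads under $\op{Q}$. The map $\op{L}_{\Ai}\to\op{L}_{\As}$ is a quasi-isomorphism, since associahedra are contractible.

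\subsection{Condensation}

Let $\op{L}$ be a colored dg operad and $\op{L}_1$ its category of unary operations. A \emph{module} is a dg functor from $\op{L}_1$ to complexes. A \emph{cell module} has an exhaustive filtration $0=P_0\subset P_1\subset\cdots$ whose quotients are sums of shifted direct summands of representable modules. For a cell module $P$, the functors $\Hom(P,-)$ and $-\otimes_{\op{L}_1}P$ preserve quasi-isomorphisms. A quasi-isomorphism of cell modules is a homotopy equivalence. Put
\[
X_n(P)=\op{L}(-,\dots,-;\bullet)\otimes_{\op{L}_1^{\otimes n}}P^{\otimes n},\qquad \Nat(\op{L},P)(n)=\Hom(P,X_n(P)).
\]
Substitution makes $\Nat(\op{L},P)$ a dg operad, which acts on $\Hom(P,\op{O})$ for every $\op{L}$-algebra $\op{O}$. This is the condensation of \cite[\S1]{BB}.

The formulas for $\CH$ and $\CC$ use only unary operations of $\op{L}_{\Ai}$, so they apply to any module. We have $\CH=\Hom(P_H,-)$ for a cell module $P_H$ with two generators of each color, one for each column. The operator $\Delta$ acts on $P_H$, and $\CC=\Hom(P_C,-)$ for $P_C=P_H\otimes_{\kk[\Delta]}K$. We keep the names $P_H$ and $P_C$ for the modules induced to $\op{L}_{\As}$ and $\op{L}_{\uAs}$.

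\begin{definition}\label{natdef}
The operads of natural operations are $\NH=\Nat(\op{L}_{\Ai},P_H)$ and $\NC=\Nat(\op{L}_{\Ai},P_C)$.
\end{definition}

Concretely, a natural operation is a multilinear formula which gives each component of the output as a finite linear combination of composites, along trees, of components of the inputs and of $\zeta$.

\begin{lemma}\label{invlem}
Let $P$ be a cell module.
\begin{enumerate}
\item A morphism $f\colon\op{L}\to\op{L}'$ which is the identity on colors induces a morphism of operads $\Nat(\op{L},P)\to\Nat(\op{L}',f_!P)$. It is a quasi-isomorphism in arity $n$ if $X_n(P)\to X_n(f_!P)$ is one. This holds whenever $f$ is a quasi-isomorphism.
\item Quasi-isomorphic cell modules give weakly equivalent operads.
\end{enumerate}
\end{lemma}

\begin{proof}
By adjunction, the map in (1) is $\Hom(P,-)$ applied to $X_n(P)\to X_n(f_!P)$. The cell filtration filters this last map, and the quotients are sums of summands of components of $f$.

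For (2), the mapping cylinder of a homotopy equivalence contains both its source and its target as direct summands with contractible complements. So it is enough to compare $P$ with $P\oplus C$, where $C$ is contractible. Projection and block diagonal inclusion give morphisms of operads
\[
\Nat(\op{L},P)\longleftarrow\Nat(\op{L},P)\times\Nat(\op{L},C)\longrightarrow\Nat(\op{L},P\oplus C).
\]
Both are quasi-isomorphisms, because every summand which involves $C$ is contractible.
\end{proof}

\subsection{Homotopy fixed points}\label{fixsec}

Let $\op{P}$ be a dg operad with a quasi-isomorphism of algebras $\kk[\Delta]\to\op{P}(1)$. Define
\[
W_{\op{P}}(n)=\op{P}(n)\otimes_{\kk[\Delta]^{\otimes n}}K^{\otimes n},\qquad \op{P}^\natural(n)=W_{\op{P}}(n)[[u]].
\]
Thus $\op{P}^\natural=\Nat(\op{P},\op{P}(1)\otimes_{\kk[\Delta]}K)$. For a $\op{P}$-algebra $X$, elements of $W_{\op{P}}(n)$ are operations $X[[u]]^{\otimes n}\to X$, and $\op{P}^\natural$ acts on $X[[u]]$.

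Below, $M=(M_r)_{r\geq1}$ always denotes a sequence of bounded above complexes of free $\kk[S_r]$-modules. We write $W_{\op{P}}(M)$ for the mixed complex $\bigoplus_rW_{\op{P}}(r)\otimes_{S_r}M_r$.

\begin{lemma}\label{fixlem}
Suppose that $\op{P}$ and $\op{P}'$ as above are joined by a zigzag of quasi-isomorphisms of operads, which need not preserve $\Delta$. Then $\op{P}^\natural$ and $\op{P}'^\natural$ are weakly equivalent. The long exact sequences of $W_{\op{P}}(M)$ and $W_{\op{P}'}(M)$ are isomorphic, naturally in $M$, after multiplying $I$, $S$ and $B$ by units.
\end{lemma}

\begin{proof}
Let $\op{R}$ be a term of the zigzag. The algebra $\op{R}(1)$ has cohomology $\kk[\Delta]$. Truncating it to non-positive degrees, we see that it has a cell module $K_{\op{R}}$ with cohomology $\kk$ in degree zero, and that this module is unique up to quasi-isomorphism. Induction along a quasi-isomorphism preserves this description. So the first claim follows from Lemma \ref{invlem}.

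The $\op{R}(1)$-modules $W=\bigoplus_rX_r(K_{\op{R}})\otimes_{S_r}M_r$ correspond to one another under the equivalences of derived categories given by the zigzag. The terms of the long exact sequence are $\Ext(\op{R}(1),W)$ and $\Ext(K_{\op{R}},W)$. Its maps are induced by generators of $\Ext^0(\op{R}(1),K_{\op{R}})$, $\Ext^2(K_{\op{R}},K_{\op{R}})$ and $\Ext^{-1}(K_{\op{R}},\op{R}(1))$, each of which is free of rank one.
\end{proof}

The fundamental $1$-simplex of $S^1\subset f\op{D}_2(1)$ has square zero, so the construction applies to $\op{P}=C_\ast(f\op{D}_2)$. Since $f\op{D}_2(n)=\op{D}_2(n)\times(S^1)^n$, forgetting the framings gives an $S_n$-equivariant quasi-isomorphism of mixed complexes
\begin{equation}\label{diskeq}
W_{C_\ast(f\op{D}_2)}(n)\xrightarrow{\ \sim\ }C_\ast(\op{D}_2(n)),
\end{equation}
where the circle rotates the configuration.

\section{The Hochschild complex without units}\label{hochsec}

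We now prove Theorem A by reducing it to the unital associative case.

The unary category of $\op{L}_{\uAs}$ is the linearized cyclic category, so its modules are cocyclic complexes. The normalized total complex is corepresented by a cell module $P_N$. We write $Y_n=X_n(P_N)$. Thus $Y_n(k)$ is the normalized chain complex of the $n$-fold simplicial set $L_n(k)$ of trees with $n$ white vertices and $k+1$ legs. A face map collapses an angle at a white vertex, merging the two adjacent black vertices. A degeneracy divides such an angle by a new edge ending in a unit.

\begin{theorem}[{Batanin--Berger \cite[Proposition 4.4 and Theorem 4.10]{BB}}]\label{bbthm}
The operad $\op{L}_{\uAs}$ is the linearization of the second stage of the cyclic lattice path operad. For $\kk=\mathbb{Z}$ its condensation $\Nat(\op{L}_{\uAs},P_N)$ is a framed $E_2$ chain operad, that is, it is weakly equivalent to $C_\ast(f\op{D}_2)$.
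\end{theorem}

For a cyclic module, the formula $(x,y)\mapsto x\pm sy$, where $s$ is the extra degeneracy, gives a natural quasi-isomorphism from the two-column complex to the normalized complex \cite[\S1.4, \S2.1]{L}. Applied to representable modules it gives a quasi-isomorphism $P_H\to P_N$ over $\op{L}_{\uAs}$. In the next lemma a superscript indicates the choice of $\op{Q}$.

\begin{lemma}\label{unitlem}
For $n\geq1$, all of the maps
\[
X_n^{\Ai}(P_H)\longrightarrow X_n^{\As}(P_H)\longrightarrow X_n^{\uAs}(P_H)\longrightarrow Y_n
\]
are quasi-isomorphisms.
\end{lemma}

\begin{proof}
The first is one by Lemma \ref{invlem}, and the third because $P_H\to P_N$ is a homotopy equivalence. We claim that $X_n^{\As}(P_H)\to Y_n$ is an isomorphism.

The source has a basis of trees without units, with a choice of column at each white vertex. The target has a basis of the nondegenerate trees, which are those whose units occur only at spines. At a vertex in the first column the map does nothing. At a vertex in the second column it inserts an edge next to the spine, ends it in a unit, and makes it the new spine. This procedure can be undone in a unique way, because each white vertex has a flag which does not end in a unit, namely the one leading to the root. So the map is a bijection of bases, up to sign.
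\end{proof}

Call a module \emph{locally constant} if it is quasi-isomorphic to (the restriction of) a cocyclic complex in which every cocyclic operator is a quasi-isomorphism.

\begin{lemma}\label{constlem}
For $n\geq1$, every cocyclic operator of $Y_n$ is a quasi-isomorphism. If $Z$ is locally constant, the projection $\CH(Z)\to Z(0)$ to the first column is a quasi-isomorphism.
\end{lemma}

\begin{proof}
A point of the realization $|L_n(k)|$ is a tree with non-negative weights on its white angles, which sum to $1$ at each white vertex. Angles of weight zero may be collapsed. A unit away from a spine may be deleted, adding the weights on its two sides. Walk around the tree from the root. This identifies the white angles with consecutive subintervals of $[0,n]$, and the legs other than the root with points $0\leq y_1\leq\dots\leq y_k\leq n$. Deleting these legs and recording the $y_i$ defines a continuous map
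\[
|L_n(k)|\longrightarrow|L_n(0)|\times\Delta^k .
\]
It is bijective. Indeed, start from a nondegenerate tree with positive weights. If $y_i$ is an endpoint of the subintervals, attach a leg to the black vertex met there. Otherwise divide the white angle at $y_i$ by an edge to a new black vertex, and attach the leg to it. Both spaces are finite complexes, so the map is a homeomorphism.

Hence the operator $Y_n(k)\to Y_n(0)$ induced by $[k]\to[0]$ is a quasi-isomorphism. All cosimplicial operators commute with these maps and the rotations are invertible, which proves the first claim.

For the second claim, we may assume that $Z$ is cocyclic and replace $\CH(Z)$ by the normalized total complex. The cosimplicial module $H(Z)$ is constant and normalization is exact, so the normalized part of $Z(k)$ is acyclic for $k\geq1$. The filtration by $k$ is complete, and the claim follows.
\end{proof}

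\begin{proof}[Proof of Theorem A]
By Lemmas \ref{invlem} and \ref{unitlem},
\[
\NH\xrightarrow{\ \sim\ }\Nat(\op{L}_{\uAs},P_H)\ \sim\ \Nat(\op{L}_{\uAs},P_N)=:\op{E}_\kk .
\]
For $\kk=\mathbb{Z}$, Theorem \ref{bbthm} finishes the proof. In general, apply the functorial quasi-free resolution given by the small object argument to the zigzag of Theorem \ref{bbthm}. All terms, including the two ends, are then torsion free, so the zigzag may be tensored with $\kk$. Finally $\op{E}_{\mathbb{Z}}(n)\otimes\kk\to\op{E}_\kk(n)$ is a quasi-isomorphism, since by Lemma \ref{constlem} both sides project quasi-isomorphically to $Y_n(0)$.
\end{proof}

\begin{lemma}\label{circlelem}
The operator $\Delta$ defines a quasi-isomorphism $\kk[\Delta]\to\NH(1)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{unitlem} and \ref{constlem}, $\NH(1)\to X_1^{\Ai}(P_H)(0)$ is a quasi-isomorphism. There is only one tree with one white vertex, one leg and no units. So the target has rank two, with one basis element for each column. These are the images of $1$ and $\Delta$, since $N=1$ on $\op{O}(0)$.
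\end{proof}

\section{The natural operations on the cyclic complex}\label{cycsec}

This section proves Theorem B. Unless stated otherwise, $X_r$ refers to $\op{L}_{\Ai}$.

\subsection{The homotopy type}

By Lemma \ref{circlelem} the operad $\NH^\natural$ is defined. It acts on $\CC=\CH[[u]]$ by natural operations, which gives a morphism of operads $\NH^\natural\to\NC$. Put
\[
X(M)=\bigoplus_{r\geq1}X_r(P_C)\otimes_{S_r}M_r,\qquad\text{where}\quad X_r(P_C)=X_r(P_H)\otimes_{\kk[\Delta]^{\otimes r}}K^{\otimes r}.
\]

\begin{proposition}\label{compprop}
The canonical map of mixed complexes $W_{\NH}(M)\to\CH(X(M))$ is a quasi-isomorphism. Hence $\NH^\natural\to\NC$ is a quasi-isomorphism, and $\NC$ is weakly equivalent to $C_\ast(f\op{D}_2)^\natural$.
\end{proposition}

\begin{proof}
The functor $(-\otimes_{\kk[\Delta]^{\otimes r}}K^{\otimes r})\otimes_{S_r}M_r$ preserves quasi-isomorphisms. We use this twice.

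First, $\NH(r)=\CH(X_r(P_H))\to X_r(P_H)(0)$ is a quasi-isomorphism by Lemmas \ref{unitlem} and \ref{constlem}. Hence so is $W_{\NH}(M)\to X(M)(0)$.

Second, $X_r(P_H)\to X_r^{\uAs}(P_H)$ is a quasi-isomorphism, and the cocyclic operators of its target are quasi-isomorphisms. All these maps commute with $\kk[\Delta]^{\otimes r}$ and $S_r$. Hence $X(M)$ is locally constant, and $\CH(X(M))\to X(M)(0)$ is a quasi-isomorphism.

The canonical map commutes with the two projections, so it is a quasi-isomorphism. Now take $M_n=\kk[S_n]$, with all other $M_r$ zero, and adjoin $u$. This gives the second claim. The last follows from Theorem A and Lemma \ref{fixlem}.
\end{proof}

\subsection{Cohomology and Massey products}

Recall that $\BV=H(f\op{D}_2)$ contains $\Ger=H(\op{D}_2)$, and that $\BV(n)=\Ger(n)\otimes\kk[\Delta]^{\otimes n}$ as a right $\kk[\Delta]^{\otimes n}$-module. Rotation acts on $\Ger$ by the derivation $R=[\Delta,-]$. For $n\geq2$ the space $\op{D}_2(n)$ is equivariantly homotopy equivalent to $S^1\times\op{M}_{0,n+1}$, whose integral homology is free. So $\Ger(n)$ is a free $\kk[R]$-module. By definition $\Grav(n)=\ker R$, and $g_n$ is the image under $R$ of the $n$-fold product \cite{Ge}. In particular $g_n\neq0$, and $\Grav(n)$ lies in degrees $\leq-1$.

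Use Theorem A to identify $H(\NH)$ with $\BV$. After rescaling $\BV$ according to its grading, we may assume that the two classes called $\Delta$ agree. Write $W(n)=W_{\NH}(n)$.

\begin{proof}[Proof of Theorem B(1)]
Because $\BV(n)$ is free as a right module, $a\mapsto a\circ I^{\otimes n}$ induces an isomorphism $\Ger(n)\to H(W(n))$. The operation $\Delta\circ I$ is a boundary, so $\Delta$ acts on $H(W(n))$ by $R$.

For $n=1$ we get $H(W(1))=\kk$, and hence $H(W(1)[[u]])=\kk[S]$. For $n\geq2$, choose cycles representing a $\kk[R]$-basis of $\Ger(n)$. They give a quasi-isomorphism to $W(n)$ from a sum of shifted copies of $\kk[\Delta]$. The cohomology of $\kk[\Delta][[u]]$ is $\kk\Delta$. So $I$ maps $H(W(n)[[u]])$ isomorphically onto $\ker R=\Grav(n)$.

The resulting map $H(\NC)\to\Ger$ sends $\theta$ to the class $a$ with $I\circ\theta=a\circ I^{\otimes n}$ in cohomology. If also $I\circ\theta'=a'\circ I^{\otimes m}$, then $I\circ(\theta\circ_i\theta')=(a\circ_ia')\circ I^{\otimes n+m-1}$. So this map is a morphism of operads. It is injective in arities $\geq2$ and sends $S$ to zero, which proves the remaining assertions.
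\end{proof}

\begin{proof}[Proof of Theorem B(2)]
Choose cycles $\mu_n\in\NH(n)$ representing the $n$-fold products. The cycle
\[
\gamma_n=B\circ\mu_n\circ I^{\otimes n}\in\NC(n)
\]
represents $g_n$, since $I\circ B=\Delta$. Let $J\colon\CH\to\CC$ be the inclusion of the constant power series. It is not a chain map; we have
\[
\partial J=S\circ B,\qquad I\circ J=1,\qquad I\circ S=0 .
\]
Therefore $\gamma_n\circ_1S=0$, and $S\circ\gamma_m=\partial h$ for $h=J\circ\mu_m\circ I^{\otimes m}$. The Massey product associated with the composite $g_n\circ_1S\circ_1g_m$ thus contains, up to sign, the class of
\[
\gamma_n\circ_1h=B\circ(\mu_n\circ_1\mu_m)\circ I^{\otimes n+m-1}.
\]
This class is $g_{n+m-1}$. The indeterminacy is $H^0(\NC(n))\circ_1g_m+g_n\circ_1H^0(\NC(m))$, which is zero by part (1). In a formal operad every Massey product which is defined contains zero, so $\NC$ is not formal.
\end{proof}

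\subsection{Characteristic zero}

Let $\kk$ be a field of characteristic zero. Then $\op{O}^\bullet$ is corepresented by a cell module $P_\lambda$, whose cells are the images of the idempotents $N/(k+1)$. The rows of the cyclic bicomplex are exact away from the first column, so $P_C\to P_\lambda$ is a homotopy equivalence. The operad of natural operations on $\op{O}^\bullet$ is $\Nat_\lambda=\Nat(\op{L}_{\Ai},P_\lambda)$, and it is weakly equivalent to $\NC$ by Lemma \ref{invlem}.

\begin{proof}[Proof of Theorem B(3)]
The operad $C_\ast(f\op{D}_2)$ is formal in characteristic zero \cite{GS,Se}. So $\NC$ is weakly equivalent to $\BV^\natural$ by Lemma \ref{fixlem}. Send $au^j\in\Ger(n)[u]$ to $u^j$ times the $\kk[[u]]$-multilinear extension of $a$. This defines a morphism of dg operads $(\Ger[u],uR)\to\BV^\natural$. In arity $n$ it is a section of the quasi-isomorphism
\[
\BV^\natural(n)\longrightarrow\big(\BV(n)\otimes_{\kk[\Delta]^{\otimes n}}\kk\big)[[u]]=\Ger(n)[u],
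\]
so it is a quasi-isomorphism.

Next recall the following from \cite[\S4]{W}. Let $\mathsf{M}$ be the minimal operad of Kontsevich and Soibelman \cite{KS}, which is spanned by rooted trees with $\Ai$-labeled black vertices. It acts on $\op{O}^\ast$ by attaching legs in all possible ways; these formulas do not require $\op{O}(0)=0$. Summing over roots gives a morphism $\phi\colon\ZA\to\mathsf{M}$, and $\ZA$ acts on $\op{O}^\bullet$ through $\phi$. For $n\geq2$ the map $H(\phi)$ is injective and $H(\ZA(n))\cong\Grav(n)$.

Ward's action is thus a morphism $\ZA\to\Nat_\lambda$. The complex $X_n(P_\lambda)(0)$ has a basis of labeled trees whose only leg is the root and whose spines point toward the root, so it is $\mathsf{M}(n)$. The composite
\[
\ZA(n)\longrightarrow\Nat_\lambda(n)\longrightarrow X_n(P_\lambda)(0)=\mathsf{M}(n)
\]
retains the terms with no additional legs, and hence is $\phi$. So the first map is injective on cohomology. By part (1), its source and target have cohomology of the same finite dimension.
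\end{proof}

\subsection{Reduced operads}

Let $\kk$ be arbitrary again. Pairs with $\op{O}(0)=0$ are the algebras over the quotient $\op{L}^{\mathrm{red}}$ of $\op{L}_{\Ai}$ by the trees with a univalent white vertex. Write $\NC^{\mathrm{red}}$ for the corresponding operad of natural operations. The following proposition proves the last sentence of Theorem B. The statement for $\op{O}^\bullet$ in characteristic zero follows from it because $P_C\simeq P_\lambda$.

\begin{proposition}
The restriction $\NC\to\NC^{\mathrm{red}}$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $P^0\subset P_C$ be the submodule generated by the generators of color $0$. On $\op{O}(0)$ we have $1-t=0$ and $N=1$, so $P^0$ is homotopy equivalent to the representable module of color $0$. In arity $n$ the restriction is $\CC$ applied to $X_n(P_C)\to X_n(P_C/P^0)$. The target of this map is the total cofiber of the $n$-cube formed from the inclusions $P^0\subset P_C$. So it is enough to show that $\CC(Z)$ is acyclic, where $Z$ is defined like $X_n(P_C)$ but with a nonempty set of white vertices required to be univalent.

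The proof of Lemma \ref{unitlem} applies to the other white vertices, and a univalent white vertex is never adjacent to a unit. So we may replace $\Ai$ by $\uAs$ in $Z$. Choose one of the univalent white vertices, delete it, and use its edge as a new root. The old root becomes one of the $k+1$ remaining legs. This identifies $Z(k)$ with $\kk[\mathbb{Z}/(k+1)]\otimes T(k+1)$, where $T(j)$ is a complex of rooted trees with $j$ further legs, and rotation acts on the first factor.

The rows of the cyclic bicomplex of $Z$ are therefore exact away from the first column. Filtering by $k$, we see that $\CC(Z)$ is quasi-isomorphic to the complex of invariants. The norm identifies the latter with the coinvariants, with differential $\delta'$. This complex is $\prod_{j\geq1}\Sigma^{j-1}T(j)$, with differential
\[
d_T\pm\sum_{i=1}^j(-1)^i(-\circ_i\mu),
\]
where $\mu\in\uAs(2)$ is the product. Up to sign, inserting the unit into the first leg for $j\geq2$, and zero for $j=1$, is a contracting homotopy.
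\end{proof}

\section{Cohomology operations}\label{cohsec}

We now drop all assumptions on the form of an operation.

\subsection{The universal example}

For a bounded complex $V$ of free modules, let $\op{U}_V$ be the free $\op{L}_{\Ai}$-algebra on the module $P_C\otimes V$. As a module,
\[
\op{U}_V=\Ai\oplus\bigoplus_{r\geq1}X_r(P_C)\otimes_{S_r}V^{\otimes r}.
\]
Morphisms of pairs $\op{U}_V\to\op{O}$ correspond to chain maps $V\to\CC(\op{O})$. The group $S_r$ permutes the numbered rooted trees freely, so each $X_r(P_C)(k)$ is a bounded above complex of free $\kk[S_r]$-modules. Hence $V\mapsto\op{U}_V$ preserves quasi-isomorphisms.

\begin{proof}[Proof of Theorem C]
Let $V$ be as in the theorem. Evaluation on the tautological classes $x_i\in HC^{j_i}(\op{U}_V)$ maps the natural transformations to $HC^j(\op{U}_V)$. This map is injective, because every tuple of classes is the image of the tautological one under some morphism of pairs.

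Conversely, let $c\in HC^j(\op{U}_V)$. A tuple of cocycles in $\CC(\op{O})$ determines $f\colon\op{U}_V\to\op{O}$, and we assign to it the class $f_\ast c$. Two cohomologous tuples extend to a map from the cylinder $V'$ of $V$. The two inclusions $\op{U}_V\to\op{U}_{V'}$ are sections of the quasi-isomorphism $\op{U}_{V'}\to\op{U}_V$, so they agree on $HC^j$. Thus $f_\ast c$ depends only on the cohomology classes, and $c$ comes from a natural transformation.

It remains to compute $HC^\ast(\op{U}_V)$. The summand $\Ai$ gives the constant operations, and $\CC(\Ai)\simeq\CC(\As)$. The latter is the kernel of the surjection $\CC(\uAs)\to\CC(\uAs/\As)$, which on cohomology is the augmentation $\kk[u]\to\kk$. So this summand contributes $u\kk[u]$.

For the other summand take $M_r=E_r\otimes V^{\otimes r}$, where $E_r$ is a free resolution of $\kk$ over $\kk[S_r]$. By freeness of the $S_r$-actions, $X(M)$ is quasi-isomorphic to $\op{U}_V/\Ai$. By freeness and \eqref{diskeq}, $W_{C_\ast(f\op{D}_2)}(M)$ is quasi-isomorphic to $F(V)$. Proposition \ref{compprop}, Theorem A and Lemma \ref{fixlem} now identify the long exact sequence of $\CH(\op{U}_V/\Ai)$ with that of $F(V)$, up to units and compatibly with weights.
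\end{proof}

\subsection{Split mixed complexes}\label{splitsec}

From now on $\kk$ is a field. Let $C$ be a mixed complex with finite dimensional cohomology. By homological perturbation, $C[[u]]$ is homotopy equivalent to $H(C)[u]$ with a $\kk[u]$-linear differential $u\Delta+O(u^2)$. By the Smith normal form, this is a sum of $a$ shifted copies of $\kk[u]$ and, for each $m\geq1$, of $b_m$ shifted copies of the cone of $u^m$. Here $a$ is the rank of $H(C[[u]])$ after inverting $u$, and
\begin{align}
\dim(\ker\Delta/\im\Delta)&=a+2\sum_{m\geq2}b_m,\label{counteq}\\
h_q(C):=\dim H(C[u]/u^q)&=aq+2\sum_{m\geq1}b_m\min(m,q)\qquad(q\geq1).\label{heq}
\end{align}
Kernels and images of $\Delta$ are taken in $H(C)$. We call $C$ \emph{split} if $b_m=0$ for all $m\geq2$, and \emph{free} if in addition $a=0$. We need four observations.
\begin{enumerate}
\item[(a)] By \eqref{heq}, both properties depend only on the function $q\mapsto h_q(C)$.
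\item[(b)] By \eqref{counteq}, $C$ is split if and only if $\dim(\ker\Delta/\im\Delta)=a$, and is free if and only if $\ker\Delta=\im\Delta$.
\item[(c)] Finite sums and tensor products of split complexes are split. A complex whose cohomology lies in two adjacent degrees is split, since the two generators of the cone of $u^m$ differ in degree by $2m-1$.
\item[(d)] A split complex is quasi-isomorphic to $(H(C),\Delta)$.
\end{enumerate}
To see (d), note that each class in $\ker\Delta$ lifts to $H(C[[u]])$, that is, to a map from a shift of $K$ to $C$. Lift a basis of a complement of $\im\Delta$ in $\ker\Delta$, and choose cycles representing a basis of a complement of $\ker\Delta$. This gives a quasi-isomorphism to $C$ from a sum of shifted copies of $K$ and $\kk[\Delta]$.

\subsection{Configuration spaces}

Let $F_\br$ be the weight $\br$ part of $F(V)$. Up to a shift, it computes the homology of the space of configurations in $\mathbb{C}$ with $r_i$ unordered points of color $i$. The coefficients are the character $\varepsilon=\bigotimes_i\mathrm{sgn}^{j_i}$ of $\prod_iS_{r_i}$.

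Choose integers $d_i\geq1$ with $d_i\equiv j_i$ modulo $2$. For a manifold $Y$, let $Z_\br(Y)$ be the space of such configurations in $Y$ in which each point of color $i$ is labeled by a vector in $\mathbb{R}^{d_i}$. Let $G_\br(Y)$ be the reduced chain complex of its one-point compactification $Z_\br(Y)^+$. For $Y=\mathbb{C}$ or $\mathbb{C}^\ast$, rotation of the points makes $G_\br(Y)$ a mixed complex with finite dimensional cohomology.

\begin{lemma}\label{duallem}
We have $h_q(F_\br)=h_q(G_\br(\mathbb{C}))$ for all $q\geq 1$.
\end{lemma}

\begin{proof}
For a space $Z$ with a circle action, $C_\ast(Z)[u]/u^q$ computes the homology of $S^{2q-1}\times_{S^1}Z$, up to a shift. The same holds with twisted coefficients and for pointed spaces. The manifold $Z_\br(\mathbb{C})$ is a vector bundle over the colored configuration space, and its orientation character is $\varepsilon$. So the two numbers are the total dimensions of the homology with orientation coefficients, and of the Borel-Moore homology, of the manifold $S^{2q-1}\times_{S^1}Z_\br(\mathbb{C})$. They agree by Poincar\'e duality.
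\end{proof}

\begin{lemma}\label{annlem}
The mixed complex $G_\br(\mathbb{C}^\ast)$ is split. It is free if $\br\neq0$ in $\kk^n$.
\end{lemma}

\begin{proof}
We may assume that $\kk$ is a prime field. Union of configurations makes $\Gamma=\bigvee_\br Z_\br(\mathbb{R})^+$ a commutative monoid in pointed spaces, where a collision gives the base point. Each $Z_\br(\mathbb{R})$ is a disjoint union of open cells of dimension $\sum r_i(d_i+1)$, one for each word in the colors. So the reduced chain algebra of $\Gamma$ has homology in a single degree in each weight, and this degree is additive in the weight. By truncation it is quasi-isomorphic to its homology $A$. A product of two cells is subdivided according to the shuffles of their words. Hence $A$ is the shuffle algebra on generators of homological degrees $d_i+1$.

Write $\mathbb{C}^\ast=\mathbb{R}/\mathbb{Z}\times\mathbb{R}$. A point $(\gamma_0,\dots,\gamma_l;t_0,\dots,t_l)$ in the realization of the cyclic bar construction of $\Gamma$ gives a configuration in $\mathbb{C}^\ast$: place $\gamma_s$ on the line at angle $t_0+\dots+t_{s-1}$. In each weight this is an equivariant continuous bijection onto $Z_\br(\mathbb{C}^\ast)^+$, and hence a homeomorphism by compactness. The chains on a cyclic bar construction are equivalent, as a mixed complex, to the Hochschild complex of the chain algebra \cite{Go}, \cite[Chapter 7]{L}. So $G_\br(\mathbb{C}^\ast)$ is equivalent to the weight $\br$ part of the Hochschild mixed complex of $A$.

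The algebra $A$ is a connected graded commutative Hopf algebra of finite type over a perfect field. By Borel's theorem \cite[Theorem 7.11]{MM}, whose proof respects the weight grading, it is a tensor product of algebras with one weight-homogeneous generator. Only finitely many factors contribute to a given weight. The Hochschild mixed complex of a tensor product is equivalent to the tensor product of the mixed complexes \cite[\S4.3]{L}. By (c), it is enough to show that in each weight the Hochschild homology of an algebra on one generator $y$ lies in two adjacent degrees.

For a polynomial algebra only the Hochschild degrees $0$ and $1$ occur. For an exterior algebra, the part of the normalized complex with $w$ copies of $y$ lies in degrees $w-1$ and $w$. For $\kk[y]/y^e$, the periodic resolution gives a complex with one copy of the algebra in each degree. Its generator has $y$-weight $le$ in degree $2l$ and $le+1$ in degree $2l+1$. A given weight therefore occurs only in degrees $2l$ and $2l+1$, or only in degrees $2l-1$ and $2l$. This proves that $G_\br(\mathbb{C}^\ast)$ is split.

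Finally, let $D$ be the derivation of $A$ which multiplies weight $\br$ by $r_i$. By the Cartan formula \cite[\S4.1]{L}, its action on Hochschild homology is $\pm[\Delta,\iota_D]$. If $r_i\neq0$ in $\kk$, it follows that $\ker\Delta=\im\Delta$ in weight $\br$.
\end{proof}

\begin{proposition}\label{splitprop}
The mixed complex $F_\br$ is split. It is free unless the image of $\br$ in $\kk^n$ is $0$ or some $\be_i$.
\end{proposition}

\begin{proof}
By Lemma \ref{duallem} and (a), we may consider $G_\br(\mathbb{C})$ instead. The subspace $Z_\br(\mathbb{C}^\ast)\subset Z_\br(\mathbb{C})$ is open. Its complement consists of the configurations containing the origin, and is the disjoint union of the spaces $\mathbb{R}^{d_i}\times Z_{\br-\be_i}(\mathbb{C}^\ast)$ with $r_i>0$. So there is an exact triangle of mixed complexes
\[
\bigoplus_i\Sigma^{-d_i}G_{\br-\be_i}(\mathbb{C}^\ast)\longrightarrow G_\br(\mathbb{C})\longrightarrow G_\br(\mathbb{C}^\ast).
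\]
The second map is injective on cohomology. Indeed, restrict further to the configurations in an open half-plane contained in $\mathbb{C}^\ast$. These form an open submanifold of $Z_\br(\mathbb{C})$ whose inclusion is a homotopy equivalence, so by Poincar\'e duality the composite is an isomorphism. The triangle therefore gives a short exact sequence of $\kk[\Delta]$-modules in cohomology.

At most one of the weights $\br,\br-\be_1,\dots,\br-\be_n$ vanishes in $\kk^n$. By Lemma \ref{annlem}, the complexes $G(\mathbb{C}^\ast)$ of the other weights are free. If none vanishes, the short exact sequence shows that $\ker\Delta=\im\Delta$ for $G_\br(\mathbb{C})$. Otherwise let $G'$ be the complex of the weight which vanishes. The short exact sequence shows that $\ker\Delta/\im\Delta$ has the same dimension for $G_\br(\mathbb{C})$ and $G'$. Inverting $u$ in the triangle shows that they have the same number $a$. Since $G'$ is split, so is $G_\br(\mathbb{C})$ by (b).
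\end{proof}

\begin{proof}[Proof of Theorem D]
The general statements follow from Proposition \ref{splitprop} and (d), by summing over the weights.

In characteristic zero the only nonzero weights which are not free are the $\be_i$. They contribute the operations $S^mx_i$. Since coinvariants are exact, the part of total weight $r\geq2$ in $HC^\ast(\op{U}_V)$ is $H(\NC(r))\otimes_{S_r}V^{\otimes r}$. This is $\Grav(r)\otimes_{S_r}V^{\otimes r}$ by Theorem B, which proves (1).

For (2), take one generator $x$ of degree $j$. The character $\varepsilon$ is trivial. The cohomology of $F(V)$ in weight $p$ lies in degrees $\leq pj$, and in degree $pj$ it is spanned by the class $x^p$ of a point. Represent this class by a regular $p$-gon centered at the origin. A full rotation traverses the orbit of this unordered configuration $p$ times, so $\Delta x^p=0$. Also $x^p\notin\im\Delta$, for degree reasons. Hence $x^p$ lifts to a class in $H(F(V)[[u]])$ of weight $p$ which no power of $u$ annihilates. After rescaling, Theorem C gives an operation with $I\Fr(x)=(Ix)^p$ and $S^m\Fr\neq0$ for all $m$.

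The operations induced by the action of $\NC$ are those in the image of the weight preserving map
\[
\bigoplus_rH\big(\NC(r)\otimes^{\mathbb{L}}_{S_r}V^{\otimes r}\big)\longrightarrow HC^\ast(\op{U}_V).
\]
By Theorem B(1) the source lies in degrees $<pj$ in weight $p$. So $\Fr$ is not in the image.
\end{proof}

\section{Examples}\label{exsec}

\begin{example}{\bf Cyclic $A_\infty$ algebras.}
Let $A$ be a cyclic $A_\infty$ algebra which is finitely generated and free over $\kk$, not necessarily unital, and let $\op{O}=End_A$. Then $HC^\ast(\op{O})$ is the cyclic cohomology of $A$. By Theorem B it is a gravity algebra over any $\kk$, and $S$ annihilates all of its brackets. By Theorem A the two-column Hochschild complex of $A$ is an algebra over a chain model for the framed little disks.
\end{example}

\begin{example}{\bf Symmetric algebras in characteristic $p$.}
Let $A$ be a unital symmetric Frobenius algebra over a field of characteristic $p$, such as the group algebra of a finite group. By Theorem D, the $p$th cup power of the Hochschild class underlying an even cyclic class has a natural lift to cyclic cohomology. On $HC^0(A)\cong Z(A)$, the operation $\Fr$ is the Frobenius map of the center.

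Already for $A=\kk$ the additional operations are visible. Here $HC^\ast(A)=\kk[u]$, so all gravity brackets vanish by parity, while $S^m\Fr(1)=u^m$ for every $m$.
\end{example}

\end{document}
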